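\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\RN}{\mathrm{RN}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sg}{sg}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{Hamilton cycles in digraphs with polylogarithmic robust expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lo and Patel proved that an $n$-vertex robust $(\nu,\tau)$-outexpander with minimum semi-degree at least $16\tau n$ is Hamiltonian once $\nu$ exceeds roughly $n^{-1/13}$, and asked how small $\nu$ can be. We show that $\nu\ge(\log n)^{151}/n$ and minimum semi-degree $\tau n$ suffice. Moreover, every vertex then lies on a cycle of each length from $(\log n)^{151}/\nu$ to $n$. The bounds on $\nu$ and on the length are both best possible up to the power of $\log n$.
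\end{abstract}

\section{Introduction}

The digraphs in this paper have no loops or parallel edges, although two vertices may be joined in both directions. Paths and cycles are directed, and a Hamilton cycle is a cycle containing all the vertices. The classical sufficient conditions for a Hamilton cycle, due to Dirac~\cite{Di} for graphs and to Ghouila-Houri~\cite{GH} for digraphs, ask for degrees at least half the number of vertices. Many later results combine a weaker degree condition with the following kind of expansion.

\begin{definition}
Let $D$ be a digraph on $n$ vertices and let $0<\nu\le\tau<1$. For $S\subseteq V(D)$, let $\RN^+_\nu(S)$ consist of the vertices with at least $\nu n$ inneighbours in $S$. We call $D$ a \emph{robust $(\nu,\tau)$-outexpander} if $|\RN^+_\nu(S)|\ge|S|+\nu n$ whenever $\tau n\le|S|\le(1-\tau)n$.
\end{definition}

Write $\delta^0(D)$ for the smallest in- or outdegree in $D$. K\"uhn, Osthus and Treglown~\cite{KOT} used the Regularity Lemma to show that, for constants $\nu\le\tau\ll\gamma$, every large robust $(\nu,\tau)$-outexpander with $\delta^0(D)\ge\gamma n$ is Hamiltonian. Lo and Patel found a proof by absorption in which the parameters may depend on $n$.

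\begin{theorem}[\cite{LP}]\label{th:LP}
Suppose $4(\log^2n/n)^{1/13}<\nu\le\tau\le\gamma/16<1/16$. If $D$ is an $n$-vertex robust $(\nu,\tau)$-outexpander with $\delta^0(D)\ge\gamma n$, then every vertex lies on a cycle of each length $\ell$ with $\nu n/2\le\ell\le n$.
\end{theorem}

They asked for which $\nu(n)$ and $\tau(n)$ Hamiltonicity is guaranteed. Theorem~\ref{th:LP} has since been applied to Cayley graphs~\cite{BDMP}, and DeBiasio~\cite{DeB} has found all orientations of a Hamilton cycle without the Regularity Lemma when $n\ge\exp(K\nu^{-4})$ for a constant $K$. As far as we know, the range of $\nu$ has not been extended. Our main result determines it up to a polylogarithmic factor.

\begin{theorem}\label{th:main}
Let $n$ be sufficiently large and let $(\log n)^{151}/n\le\nu\le\tau\le1/3$. If $D$ is an $n$-vertex robust $(\nu,\tau)$-outexpander with $\delta^0(D)\ge\tau n$, then every vertex lies on a cycle of each length $\ell$ with
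\[
(\log n)^{151}/\nu\le\ell\le n .
\]
In particular, $D$ is Hamiltonian.
\end{theorem}

The exponent $151$ has not been optimised. Apart from this factor, neither bound can be improved.

\begin{proposition}\label{pr:sharp}
Let $n$ be sufficiently large and $1/n\le\nu\le1/200$. There is an $n$-vertex robust $(\nu,1/100)$-outexpander $D$ with $\delta^0(D)\ge n/4$ in which some vertex lies on no cycle shorter than $1/(13\nu)$. For $\nu=1/n$ there is also one with no Hamilton cycle.
\end{proposition}

Thus the conclusion of Theorem~\ref{th:LP}, with its original range of lengths, holds for $\nu\ge n^{-1/2}(\log n)^{76}$ and fails for $\nu=n^{-1/2}/3$. Hamiltonicity persists down to $\nu=n^{-1+o(1)}$.

\subsection{Hamiltonicity and fractional factors}

We deduce Theorem~\ref{th:main} from a criterion that does not mention expansion. Give each vertex $v$ an \emph{out-port} $v^+$ and an \emph{in-port} $v^-$, and regard the edge $vw$ as joining $v^+$ to $w^-$. A \emph{fractional factor} is a non-negative weighting $x$ of the edges with total weight $1$ at every port. It is \emph{$d$-flat} if all weights are at most $1/d$. For a set $Y$ of ports, $\partial Y$ is the set of edges with exactly one port in $Y$.

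\begin{theorem}\label{th:frac}
Let $n$ be sufficiently large. Suppose that an $n$-vertex digraph $D$ has a $d$-flat fractional factor $x$ such that
\begin{equation}\label{eq:cut}
x(\partial Y)\ge\frac{\min\{|Y|,\,2n-|Y|,\,d\}}{\log^2n}\qquad\text{for every set $Y$ of ports.}
\end{equation}
Then every vertex lies on a cycle of each length $\ell$ with $n(\log n)^{150}/d\le\ell\le n$.
\end{theorem}

The closest results are those of Brada\v c and Janzer~\cite{BJ} and M\"uyesser~\cite{Mu} on regular undirected graphs. The latter shows that an $(n,d,\lambda)$-graph with $\lambda\le(1-\delta)d$ is Hamiltonian if $d\ge C\delta^{-6}\log^3n$. The difference here is that \eqref{eq:cut} allows a cut with linearly many ports on each side to have only polylogarithmic weight, so the spectral gap may be as small as $n^{-1+o(1)}$.

\subsection{Hamiltonicity and degree sequences}

Let $d_1^+\le\dots\le d_n^+$ and $d_1^-\le\dots\le d_n^-$ be the out- and indegree sequences of $D$. The following approximate form of a conjecture of Nash-Williams was proved in~\cite{KOT} for linear $g$, and in~\cite{LP} for $g$ of order $n^{26/27}$.

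\begin{corollary}\label{co:NW}
Let $n$ be sufficiently large and let $g$ be an integer with $\sqrt n(\log n)^{76}\le g<n/2$. Suppose that an $n$-vertex digraph $D$ satisfies, for all $i<n/2$,
\begin{itemize}
\item $d_i^+\ge i+g$ or $d^-_{n-i-g}\ge n-i$, and
\item $d_i^-\ge i+g$ or $d^+_{n-i-g}\ge n-i$.
\end{itemize}
Then $D$ is Hamiltonian.
\end{corollary}

\subsection{Outline}

Sections~\ref{sec:not} and~\ref{sec:prelim} contain notation and tools. In Section~\ref{sec:frac} we show that a robust outexpander has a fractional factor satisfying~\eqref{eq:cut}. Section~\ref{sec:abs} treats \emph{blocks}, which are nearly regular bipartite expanders on sets of ports. We show that a block can join the paths ending in it into a single cycle, however these paths pair up its ports. In Section~\ref{sec:round} we round the fractional factor to a connected system of short paths whose ends are partitioned into blocks. The theorems are proved in Section~\ref{sec:Ham}, and Section~\ref{sec:conc} states what remains open.

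Section~\ref{sec:abs} is a weighted, directed version of the argument in~\cite{Mu}. It relies on the method of H\"aggkvist and Thomason~\cite{HT}, on comparators built from long cycles as in~\cite{HMMP}, and on the Hamilton routers of Bowtell, Montgomery, M\"uyesser and Pokrovskiy (see~\cite[Section~4]{Mu}). Random walks are used to embed such structures in~\cite{BJ}. Merging cycles along a connected auxiliary graph goes back to Gilmore and Gomory~\cite{GG}, and the combination of cut counting with flows appears in~\cite{AGMOS}. The main new steps are in Sections~\ref{sec:frac} and~\ref{sec:round}.

\section{Notation}\label{sec:not}

Throughout, $n$ is sufficiently large, $L:=\log n$ is the natural logarithm, and implicit constants are absolute. We write $a=b\pm c$ for $|a-b|\le c$. An event holds \emph{with very high probability} (wvhp) if it fails with probability $n^{-\omega(1)}$. Polynomially many such events hold simultaneously wvhp. A subset is \emph{proper} if neither it nor its complement is empty.

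A \emph{factor} is a spanning union of disjoint cycles, or equivalently a perfect matching of the ports. Put $\sg(v^+)=1$ and $\sg(v^-)=-1$. When an edge is written as a pair $ab$ of ports, $a$ is the out-port. Let $\partial^+Y$ be the set of edges $ab$ with $a\in Y$ and $b\notin Y$. Thus $\partial Y=\partial^+Y\cup\partial^+Y^c$.

A \emph{line} of a matrix $P$ is a row or a column. The \emph{weight} of a set of indices in a line is the sum of the corresponding entries. We write $\|P\|$ for the operator norm, $s_2(P)$ for the second largest singular value, and $\gap(P):=1-s_2(P)^2$. We use three standard facts. Deleting lines does not decrease the gap. Appending rows, or columns, that form a matrix $R$ decreases the gap by at most $\|R\|^2$. If $R$ is non-negative, then $\|R\|^2$ is at most its largest row sum times its largest column sum.

\section{Preliminaries}\label{sec:prelim}

The first lemma is a consequence of Freedman's inequality~\cite{Fr}. All our scalar concentration estimates come from it.

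\begin{lemma}\label{le:conc}
Let $Z_1,\dots,Z_N$ be adapted to a filtration $(\mathcal F_j)$, with $|Z_j|\le b$ and $\sum_j\mathbb E(|Z_j|\mid\mathcal F_{j-1})\le\mu$. For $0<\alpha\le1$, the probability that $\sum_jZ_j$ differs from $\sum_j\mathbb E(Z_j\mid\mathcal F_{j-1})$ by more than $\alpha\mu$ is at most $2\exp(-\alpha^2\mu/(4b))$.
\end{lemma}

A uniformly random $w$-subset of an $m$-set is an independent sample with probability $w/m$, conditioned on an event of probability at least $1/(m+1)$. So for $m\le n$, whatever holds wvhp for the independent sample holds wvhp for the $w$-subset.

The next lemma is Karger's cut counting theorem~\cite{Ka}. Its last sentence follows by summing over $j$.

\begin{lemma}\label{le:karger}
In a weighted graph on at most $2n$ nodes, let $c(I)$ be the weight of the cut defined by $I$, and suppose $c(I)\ge\lambda>0$ for all proper $I$. For each integer $j\ge1$, at most $(2n)^{2j}$ cuts have weight at most $j\lambda$. Hence, if each proper $I$ is given an event of probability $O(e^{-\alpha c(I)})$, where $\alpha\lambda=\Omega(L^2)$, then wvhp none of these events occurs.
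\end{lemma}

We use the integral max-flow min-cut theorem in the following form.

\begin{lemma}\label{le:flow}
Let $\beta$ be an integer function with sum zero on the nodes of a directed multigraph. Suppose that at least $\beta(I):=\sum_{i\in I}\beta(i)$ arcs leave each proper set $I$. Then there is a set of arcs in which outdegree minus indegree equals $\beta(i)$ at each node $i$.
\end{lemma}

Random submatrices inherit the gap. The next lemma is a weighted form of a sampling lemma in~\cite{Mu}, which is attributed there to Ferber, Han, Mao and Vershynin~\cite{FHMV}. The proof is the same.

\begin{lemma}\label{le:sample}
Let $0<\alpha<1$ and let $P$ be a non-negative $A\times B$ matrix with $|A|,|B|\le n$ and entries $O(\alpha^2L^{-2})$. Suppose that positive numbers $\pi_a,\pi_b$ satisfy $\sum_b\pi_bP_{ab}\le1+\alpha$ for all $a$ and $\sum_a\pi_aP_{ab}\le1+\alpha$ for all $b$. Let $N_{ab}:=\sqrt{\pi_a\pi_b}\,P_{ab}$.

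Choose $A'\subseteq A$ by including each $a$ independently with probability at most $(1+\alpha)\pi_a$. Then choose $B'\subseteq B$ in the same way, with probabilities that may depend on earlier choices. Wvhp $\gap(P[A',B'])\ge\gap(N)-O(\alpha)$.
\end{lemma}

\begin{proof}
The matrix Bernstein inequality~\cite[Theorem~1.4]{Tr} concerns a sum of independent symmetric mean-zero matrices $Z_j$ of order at most $n$, with $\|Z_j\|\le\kappa$ and $\|\sum\mathbb EZ_j^2\|\le\sigma^2$. It says that the sum has norm at least $\alpha$ with probability at most $2n\exp(-\alpha^2/(2\sigma^2+2\kappa\alpha/3))$. Consider a sum of matrices $zz^{\mathsf T}$, each included independently, with $\|z\|^2=O(\alpha^2L^{-2})$ and with expectation of norm $O(1)$. We may take $\kappa,\sigma^2=O(\alpha^2L^{-2})$, so wvhp the sum is within $\alpha$ of its expectation in norm.

By the Cauchy--Schwarz inequality, $\|N\|\le1+\alpha$. Let $N_1$ be the $A'\times B$ matrix with entries $\sqrt{\pi_b}P_{ab}$. Its rows have squared norm $O(\alpha^2L^{-2})$, and $\mathbb E(N_1^{\mathsf T}N_1)\preceq(1+\alpha)N^{\mathsf T}N$. So wvhp $\|N_1\|=O(1)$ and $\gap(N_1)\ge\gap(N)-O(\alpha)$. By Lemma~\ref{le:conc}, wvhp the columns of $P[A',B]$ have sums $O(1)$, and hence squared norms $O(\alpha^2L^{-2})$. Given this, $P':=P[A',B']$ satisfies $\mathbb E(P'P'^{\mathsf T})\preceq(1+\alpha)N_1N_1^{\mathsf T}$, and the same estimate completes the proof.
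\end{proof}

\begin{lemma}\label{le:complete}
Let $P$ be a non-negative $m\times m$ matrix with line sums $1\pm\alpha$, where $m\ge2$ and $0<\alpha\le1/10$. There is a doubly stochastic matrix $Q=(1-2\alpha)P+E$, where $E$ has entries in $[0,9\alpha/m]$ and line sums at most $3\alpha$, and $s_2(Q)\le s_2(P)+3\alpha$. If $s_2(P)<1-10\alpha$, then the positive entries of $P$ contain a perfect matching of rows to columns.
\end{lemma}

\begin{proof}
Each line of $(1-2\alpha)P$ falls short of $1$ by an amount in $[\alpha,3\alpha]$. Let $E_{ab}$ be the product of the shortfalls of row $a$ and column $b$, divided by the total shortfall of the rows. This proves the first assertion, since $\|E\|\le3\alpha$.

If there is no perfect matching, Hall's theorem gives non-empty sets $S,T$ with $|S|+|T|=m$ and $P[S,T]=0$. The entries of $Q[S,T]$ then sum to at most $3\alpha\min\{|S|,|T|\}$. Splitting the indicator vectors of $S$ and $T$ into constant and mean-zero parts shows that this sum is at least $(1-s_2(Q))|S||T|/m>\frac72\alpha\min\{|S|,|T|\}$, a contradiction.
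\end{proof}

\section{Fractional factors with large cuts}\label{sec:frac}

In this section $D$ is as in Theorem~\ref{th:main}. Put $k:=\lceil\nu n\rceil$, $t:=\lceil\tau n\rceil$ and $d:=\lfloor k/3\rfloor$. Our aim is the following.

\begin{theorem}\label{th:LPsol}
$D$ has a $d$-flat fractional factor satisfying~\eqref{eq:cut}.
\end{theorem}

We first record the only consequence of robust expansion that we need.

\begin{lemma}\label{le:resil}
Let $D'$ be obtained from $D$ by deleting the edges of fewer than $d$ factors. Then every outdegree in $D'$ is at least $t-d$. Moreover, if $S\subseteq V(D)$ and $|S|\ge t-d$, then at least $|S|$ vertices have at least $d$ inneighbours in $S$ in $D'$.
\end{lemma}

\begin{proof}
It suffices to find $|S|$ vertices with at least $2d$ inneighbours in $S$ in $D$. If $t\le|S|\le n-t$, use the definition. If $|S|<t$, apply the definition to a superset of size $t$ and note that $k-d\ge2d$. If $n-t<|S|\le n-t+k$, apply it to a subset of size $n-t$. If $S$ is larger still, every vertex has at least $k$ inneighbours in $S$, because $\delta^0(D)\ge t$.
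\end{proof}

Given a partition of the ports, call an edge \emph{crossing} if its ports lie in different parts.

\begin{lemma}\label{le:cross}
For every partition of the ports into $N\ge2$ parts of size at least $d/2$, there is a $d$-flat fractional factor in which the crossing edges have total weight at least $dN/400$.
\end{lemma}

\begin{proof}
Let $q:=\lfloor d/50\rfloor$. We show that each $D'$ as in Lemma~\ref{le:resil} has a factor with at least $qN/6$ crossing edges. We can then find $d$ edge-disjoint such factors one after another and take their average.

For a part $R$, let $R^+$ and $R^-$ be its sets of out-ports and in-ports. Let $M$ be a maximal matching of crossing edges of $D'$ that covers at most $q$ ports of each $R^+$. Let $Z$ and $T$ be the sets of out-ports and in-ports covered by $M$.

Delete the non-crossing edges at ports of $Z$. We check Hall's condition for a set $S$ of out-ports in what remains. Each in-port has lost at most $q<d$ edges, so Lemma~\ref{le:resil} deals with $|S|\ge t-d$. A smaller $S$ either contains a port outside $Z$, which has degree at least $t-d$, or is matched by $M$. Hence $D'$ has a factor with at least $|M|$ crossing edges.

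Suppose this factor has fewer than $qN/6$ crossing edges. Then $|T|=|Z|<qN/6$ and $\sum_R\bigl||R^+|-|R^-|\bigr|<qN/3$. Call $R$ \emph{good} if $|R^+\cap Z|<q$ and $\bigl||R^+|-|R^-|\bigr|<q$. More than $N/2$ parts are good. Fix a good part $R_1$; there are more than $N/4$ others. If $R$ is good, then $|R^+\setminus Z|\ge\lceil d/8\rceil$. By the maximality of $M$, all neighbours in $D'$ of $R^+\setminus Z$ lie in $R^-\cup T$.

Let $S$ consist of $R_1^+\setminus Z$ together with $\lceil d/8\rceil$ ports of $R^+\setminus Z$ for every other good $R$. An in-port outside $R_1^-\cup T$ has at most $\lceil d/8\rceil<d$ neighbours in $S$. However,
\[
|S|>|R_1^-|-2q+dN/32\ge|R_1^-|+qN/6>|R_1^-\cup T|\ge t-d,
\]
where the last inequality holds because $R_1^-\cup T$ contains the neighbourhood of a port. This contradicts Lemma~\ref{le:resil}.
\end{proof}

We pass from partitions to all cuts by duality. The centres in the next proof are chosen as in Mettu and Plaxton~\cite{MP}.

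\begin{proof}[Proof of Theorem~\ref{th:LPsol}]
By Lemma~\ref{le:cross}, the polytope of $d$-flat fractional factors is non-empty. Each of them satisfies $x(\partial Y)\ge|Y|-|Y|^2/(2d)\ge|Y|/2$ when $|Y|\le d$. So we need only consider sets with $d\le|Y|\le2n-d$.

Take any probability distribution on these sets. Let $\dist(u,u')$ be the probability that $Y$ separates the ports $u$ and $u'$; this is a pseudometric. Let $\Lambda$ be the maximum of $\sum_{ab}x_{ab}\dist(a,b)$ over $d$-flat fractional factors $x$. By the minimax theorem, it is enough to prove $\Lambda\ge d/L^2$. We may assume $\Lambda<d/16$.

Let $r(u)$ be the least radius of a closed ball around $u$ with at least $d/2$ ports. In a $d$-flat fractional factor, at least half the weight at $u$ is on edges of length at least $r(u)$. Thus $\sum_ur(u)\le4\Lambda$.

Go through the ports in increasing order of $r(u)$, and make $u$ a \emph{centre} if no earlier centre is within distance $2r(u)$. Let $z(u)$ be a centre nearest to $u$. Then $\sum_u\dist(u,z(u))\le8\Lambda$. Distinct centres $z,z'$ satisfy $\dist(z,z')>2r(z)$, so $z(u)=z$ for all $u$ within distance $r(z)$ of $z$. Hence at least $d/2$ ports are allocated to each centre.

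By Markov's inequality, with probability at least $1/2$ the set $Y$ separates fewer than $d$ ports from their centres. In that case it separates two centres, since both $Y$ and $Y^c$ have at least $d$ ports. So a minimum spanning tree on the centres has length at least $1/2$. Let $\lambda_1\ge\lambda_2\ge\cdots$ be its edge lengths. As $\sum_{j\le2n}1/j\le2L$, some $j$ satisfies $j\lambda_j\ge1/(4L)$.

Deleting the $j$ longest edges splits the centres into $j+1$ groups, and centres in different groups are at distance at least $\lambda_j$. Partition the ports according to the group of $z(u)$. Each crossing edge $ab$ has length at least $\lambda_j-\dist(a,z(a))-\dist(b,z(b))$. Lemma~\ref{le:cross} therefore gives
\[
\Lambda\ge\frac{dj\lambda_j}{400}-8\Lambda\ge\frac d{1600L}-8\Lambda ,
\]
and so $\Lambda\ge d/L^2$.
\end{proof}

\section{The absorbing structure}\label{sec:abs}

\begin{definition}
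A \emph{block} is a square non-negative matrix with at most $n$ rows, entries at most $L^{-50}$, line sums $1\pm L^{-11}$ and gap at least $L^{-3}$.
\end{definition}

Permuting the columns of a block gives a block. So the next theorem applies however the rows are identified with the columns.

\begin{theorem}\label{th:block}
Let $P$ be a block with rows and columns indexed by a set $V$. The digraph $G$ on $V$ with edge set $\{uv:P_{uv}>0\}$ has a Hamilton cycle. (Here $G$ may have loops.)
\end{theorem}

Fix $P$, and put $m:=|V|\ge L^{50}/2$ and $h:=\lceil L^5\rceil$. Let $Q$ be given by Lemma~\ref{le:complete} with $\alpha=L^{-11}$. Its entries are at most $2L^{-50}$, and $s_2(Q)\le1-L^{-3}/3$. Hence every product of at least $h$ factors from $\{Q,Q^{\mathsf T}\}$ has all its entries in $[\frac1{2m},\frac3{2m}]$. Call $U\subseteq V$ \emph{$\alpha$-light} if its weight in every line of $Q$ is at most $\alpha$. This implies $|U|\le\alpha m$.

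\begin{definition}
A \emph{comparator} from $(a,c)$ to $(b,c')$ consists of further vertices $u_1,v_1,\dots,u_{2h},v_{2h}$ together with
\begin{itemize}
\item the edges $u_jv_j$ and $u_{j+1}v_j$ for all $j$, with indices modulo $2h$;
\item a path from $v_j$ to $u_{j+2}$ for each $1\le j\le2h-2$;
\item paths from $a$ to $u_1$, from $c$ to $u_2$, from $v_{2h-1}$ to $b$, and from $v_{2h}$ to $c'$.
\end{itemize}
The named vertices and the inner vertices of the paths are all distinct.
\end{definition}

A comparator has two \emph{states}, each a pair of disjoint paths covering it. Using the edges $u_jv_j$ gives a path from $a$ to $b$ through the odd indices and a path from $c$ to $c'$ through the even ones. Using the edges $u_{j+1}v_j$ gives a path from $a$ to $c'$ via $u_1v_{2h}$, and a path from $c$ to $b$ through everything else.

We build comparators from conditioned random walks. Let $3h\le t\le4h$ and $Q_1,\dots,Q_t\in\{Q,Q^{\mathsf T}\}$. A \emph{bridge} with given ends $z_0,z_t$ is a random sequence $z_0,\dots,z_t$ with probability proportional to $\prod_jQ_j(z_{j-1},z_j)$. A step with matrix $Q$ is \emph{legal} if $z_{j-1}z_j\in E(G)$, and one with matrix $Q^{\mathsf T}$ is legal if $z_jz_{j-1}\in E(G)$.

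\begin{lemma}\label{le:bridge}
Every bridge has the following properties.
\begin{enumerate}
\item For $j\le t-h$, each outcome of $(z_0,\dots,z_j)$ is at most three times as likely as for the unconditioned walk from $z_0$. The corresponding statement holds from $z_t$.
\item If $U$ is $\alpha$-light, then with probability $1-O(h(\alpha+L^{-11}))$ all steps are legal and the inner vertices are distinct and avoid $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
The ratio of the probabilities in (i) is the ratio of two entries of products of at least $h$ factors, so it is at most $3$. A step of the unconditioned walk lands in $U$ with probability at most $\alpha$, and is illegal with probability at most $3L^{-11}$. By (i), it remains to consider repeated vertices.

For $0<i<j<t$, let $R_1,R_2,R_3$ be the products over the three segments determined by $i$ and $j$. Then
\[
\mathbb P(z_i=z_j)\le2m\sum_zR_1(z_0,z)R_2(z,z)R_3(z,z_t).
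\]
One segment has length at least $h$, so its matrix has entries at most $3/(2m)$. A second matrix has entries at most $2L^{-50}$, and we may choose it so that the remaining one is $R_1$ or $R_3$, whose entries sum to $1$ over $z$. Thus $\mathbb P(z_i=z_j)\le6L^{-50}$. Summing over $i,j$ proves (ii).
\end{proof}

Put $w:=\lfloor mL^{-21}\rfloor$ and $q:=w/m$. Choose distinct \emph{terminals} $a_i,b_i,c_i$, for $i\in\mathbb Z_w$, uniformly at random.

\begin{lemma}\label{le:router}
Wvhp $G$ contains comparators $C_i$ from $(a_i,c_i)$ to $(b_i,c_{i+1})$, for $i\in\mathbb Z_w$, that are disjoint apart from their common terminals $c_i$, and whose total vertex set $U$ is $O(L^{-11})$-light and satisfies $w\mid m-|U|$.
\end{lemma}

\begin{proof}
Wvhp the set of terminals is $4q$-light. Assume this. Generate a \emph{candidate} for $C_i$ as follows. Choose $u_1$ uniformly, and let $u_1v_1u_2\cdots v_{2h}u_1$ be a bridge with matrices $Q,Q^{\mathsf T},\dots,Q,Q^{\mathsf T}$. Then choose each of the required paths as a bridge of length $3h$ with all matrices $Q$. For $m\bmod w$ values of $i$, use length $3h+1$ for the path starting at $a_i$. This ensures the divisibility condition.

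Number the inner vertices of each bridge from its nearer end. In this way the non-terminal vertices of the candidates occupy $s=O(L^{10})$ possible positions. Fix a position and a vertex $z$. We claim that the sum over $i$ of the probability that candidate $i$ has $z$ in this position is at most $12q$. By Lemma~\ref{le:bridge}(i), each $u_j$ and $v_j$ equals any given vertex with probability at most $3/m$. So a position counted from one of them is occupied by $z$ with probability at most $9/m$, and the sum is at most $9q$. For a position counted from a terminal, the sum is at most $3\cdot4q$, since the terminals are $4q$-light and $Q$ is doubly stochastic. This proves the claim.

Choose the comparators in turn. Let $U$ consist of the terminals and the vertices used so far, and stop if $U$ is not $50sq$-light. Note that $sq=O(L^{-11})$. Apply Lemma~\ref{le:bridge}(ii) to the $O(h)$ bridges of the next candidate one at a time, adding its earlier vertices to $U$. The candidate is a comparator in $G$ whose non-terminal vertices avoid $U$ with probability $1-O(h^2L^{-11})\ge1/2$. Choose $C_i$ from the distribution conditioned on this event.

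In a fixed line of $Q$, each $C_i$ adds weight at most $2sL^{-50}$. By the claim, the conditional expectations of these weights sum to at most $24sq$. By Lemma~\ref{le:conc}, wvhp the total added weight is at most $48sq$ in every line. Then the process never stops early, and the final set $U$ is $50sq$-light.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:block}]
Take the comparators from Lemma~\ref{le:router}, and partition $V\setminus U$ uniformly at random into $w$-sets $V_1,\dots,V_t$. Let $V_0:=\{b_i:i\in\mathbb Z_w\}$ and $V_{t+1}:=\{a_i:i\in\mathbb Z_w\}$. Consider the matrices $q^{-1}P[V_j,V_{j+1}]$ for $0\le j\le t$. Their entries are $O(L^{-29})$. Since $U$ is light, wvhp their line sums are $1\pm O(L^{-11})$.

In each pair $V_j,V_{j+1}$, expose one set first, taking the set of terminals first if there is one. The first set, and then the second, is a uniformly random $w$-subset of a set of size $(1-O(L^{-11}))m$. Apply Lemma~\ref{le:sample} to $P/q$ or its transpose, with all $\pi_u=q$ and $\alpha=\Theta(L^{-11})$. Wvhp every one of our matrices has gap at least $L^{-3}/2$. Lemma~\ref{le:complete} now gives a perfect matching from $V_j$ to $V_{j+1}$ for each $j$.

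Together with any choice of states of the comparators, these matchings form a factor of $G$. Choose the states to minimise its number of cycles. If the two paths of some $C_i$ lay on different cycles, changing the state of $C_i$ would merge those cycles. So each $C_i$ lies on one cycle. Since $C_i$ and $C_{i+1}$ share a vertex and every cycle meets a terminal, the factor is a Hamilton cycle.
\end{proof}

\section{Rounding: short paths with ends in blocks}\label{sec:round}

In this section $D,x,d,\ell$ are as in Theorem~\ref{th:frac}, and $v_0$ is a vertex of $D$. The \emph{end ports} of a path are the in-port of its first vertex and the out-port of its last vertex. Paths may consist of a single vertex.

\begin{theorem}\label{th:round}
There is a family of disjoint paths in $D$, with exactly $\ell$ vertices in total and containing $v_0$, whose end ports can be partitioned into sets $Z_1,\dots,Z_r$ with the following properties.
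\begin{enumerate}
\item For each $i$ there is a block whose rows are the out-ports in $Z_i$, whose columns are the in-ports in $Z_i$, and whose positive entries correspond to edges of $D$.
\item The multigraph on $[r]$ in which each path joins the indices of its two end ports is connected.
\end{enumerate}
\end{theorem}

We fix the parameters
\[
p:=\ell/n,\qquad\eps:=L^{-12},\qquad\eta:=L^{-13},\qquad\theta:=L^{30},\qquad\rho:=L^{-44},
\]
and note that $n\ge d\ge pd\ge L^{150}$. Edges of weight zero are discarded.

\subsection{Pieces and a forest}

We first extract expanders greedily, in the manner of Koml\'os and Szemer\'edi~\cite{KS}. They are edge-disjoint, but may share vertices.

\begin{lemma}\label{le:pieces}
The edges can be partitioned into \emph{pieces} $H_1,\dots,H_r$, where $1\le r\le n$, and a set of \emph{stray} edges, and the vertices can be ordered, so that the following hold. Write $w_i(u)$ for the weight of $H_i$ at a port $u$.
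\begin{enumerate}
\item No vertex has both its ports in $H_i$, and each port $u$ of $H_i$ has $w_i(u)\ge\rho$.
\item The matrix with entries $x_{ab}/\sqrt{w_i(a)w_i(b)}$ for $ab\in H_i$, and zero otherwise, has gap at least $2L^{-3}$.
\item The stray edges between any vertex and higher vertices have total weight at most $L^{-42}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that the edges not yet in pieces have weight at least $4\rho|U|\log_2n$ inside some non-empty vertex set $U$. Split $U$ into two sets so that at least a quarter of this weight goes from the first to the second. Regard these edges as a weighted bipartite graph, and write $x(J)$ for its weight inside a vertex set $J$.

Choose $J$ with $|J|\ge2$ to maximise $\alpha:=x(J)/(|J|\log_2|J|)$. Then $\alpha\ge\rho$. Let $S\subseteq J$ with $1\le|S|\le|J|/2$. Applying maximality to $S$ and $J\setminus S$ gives $x(S)\le\alpha|S|\log_2n$, and shows that the weight between $S$ and $J\setminus S$ is at least $\alpha|S|\log_2(|J|/|S|)\ge\alpha|S|$. So the graph on $J$ has weighted degrees at least $\rho$ and conductance $\Phi\ge1/(2\log_2n+1)$. By Cheeger's inequality~\cite{Ch}, the second eigenvalue of its normalised adjacency matrix is at most $1-\Phi^2/2$. This gives (ii), and we make the graph a piece.

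When no such $U$ remains, every non-empty vertex set contains a vertex at which the stray edges inside the set weigh at most $8\rho\log_2n\le L^{-42}$. Removing such vertices one at a time, lowest first, gives (iii). The total weight is $n$, so $r\ge1$. Each piece has at least $\rho d$ ports and each port lies in at most $1/\rho$ pieces, so $r\le n$.
\end{proof}

A port may have all its weight on stray edges, so these edges cannot be ignored. We replace them by a forest. Independently, each vertex $v$ keeps at most one of its stray edges to higher vertices, keeping $e$ with probability $\theta x_e$. These probabilities sum to at most $\eps$. If $v$ keeps an edge, the other end is the \emph{parent} of $v$. The kept edges form a forest $F$ when directions are ignored. Define $y_e:=x_e$ on the pieces, $y_e:=1/\theta$ on $F$, and $y_e:=0$ elsewhere.

\begin{lemma}\label{le:forest}
Wvhp the following hold.
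\begin{enumerate}
\item $y(\partial^+Y)=x(\partial^+Y)\pm\eta\,x(\partial Y)$ for every set $Y$ of ports.
\item Every vertex has at most $L$ ancestors, and $|F|\le2\eps n$.
\item For each port $u$ of each $H_i$, the edges of $H_i$ from $u$ to vertices with a parent weigh at most $2\eps w_i(u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The vertices contribute independently to $y(\partial^+Y)$, each at most $1/\theta$, and the expectation is $x(\partial^+Y)$. So (i) fails for $Y$ with probability at most $2\exp(-\eta^2\theta x(\partial Y)/4)$. By~\eqref{eq:cut}, all cuts weigh at least $L^{-2}$. As $\eta^2\theta L^{-2}=L^2$, Lemma~\ref{le:karger} gives (i). A vertex has $j$ or more ancestors with probability at most $\eps^j$. The remaining assertions follow from Lemma~\ref{le:conc}, since $\eps\rho d\ge L^{94}$.
\end{proof}

Fix such a forest. The \emph{options} of a port $u$ are the edges at $u$ that lie in a piece or lead to a child in $F$. By (i), their total $y$-weight is $1\pm2\eta$. A \emph{random option} is drawn with probability proportional to $y$, so each option has probability at most $2/\theta$.

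A \emph{descent} from $u$ starts with a random option of $u$. If this edge lies in $H_i$, the descent \emph{ends in} $i$. If it lies in $F$, the descent continues from the lower port of the edge.

For $I\subseteq[r]$, let $f(u)=f_I(u)$ be the probability that a descent from $u$ ends in $I$. For $e\in H_i$, put $\val(e):=1$ if $i\in I$ and $\val(e):=0$ otherwise. For $e\in F$ with lower port $u'$, put $\val(e):=f(u')$. For a random option $e$ of $u$ we have
\begin{equation}\label{eq:harm}
\mathbb E\val(e)=f(u),\qquad\mathbb E|\val(e)-f(u)|\le2f(u)(1-f(u)).
\end{equation}
Define
\[
c(I):=\sum_uf_I(u)(1-f_I(u)).
\]
This is the cut function of the graph on $[r]$ in which $ij$ has weight $\sum_uf_{\{i\}}(u)f_{\{j\}}(u)$. So Lemma~\ref{le:karger} can be applied to it.

\begin{lemma}\label{le:descent}
For every proper $I\subseteq[r]$, we have $c(I)\ge dL^{-91}$ and $\bigl|\sum_u\sg(u)f_I(u)\bigr|\le8\eta c(I)$.
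\end{lemma}

\begin{proof}
For an edge $e=ab$ with $y_e>0$, write
\[
f(a)-f(b)=(f(a)-\val(e))-(f(b)-\val(e)).
\]
The term belonging to a port vanishes if $e$ is not an option of that port. So \eqref{eq:harm} gives
\[
\sum_{ab}y_{ab}(f(a)-f(b))=0\qquad\text{and}\qquad\sum_{ab}y_{ab}|f(a)-f(b)|\le3c(I).
\]
Let $Y_t:=\{u:f(u)>t\}$. The second sum equals $\int_0^1y(\partial Y_t)\,dt$. By Lemma~\ref{le:forest}(i), it follows that
\begin{equation}\label{eq:coarea}
\int_0^1x(\partial Y_t)\,dt\le4c(I).
\end{equation}
Since $x$ is a fractional factor,
\[
\sum_u\sg(u)f(u)=\sum_{ab}(x_{ab}-y_{ab})(f(a)-f(b))=\int_0^1\bigl[(x-y)(\partial^+Y_t)-(x-y)(\partial^+Y_t^c)\bigr]dt .
\]
Lemma~\ref{le:forest}(i) and~\eqref{eq:coarea} bound this by $8\eta c(I)$ in absolute value.

Every piece has at least $\rho d$ ports of each sign, each of weight at least $\rho$. Hence both $\sum_uf(u)$ and $\sum_u(1-f(u))$ are at least $\rho^2d$. For $1/3\le t\le2/3$, these sums are at most $|Y_t|+3c(I)$ and $|Y_t^c|+3c(I)$ respectively. So either $c(I)\ge\rho^2d/6$, or $|Y_t|,|Y_t^c|\ge\rho^2d/2$ for all such $t$. In the latter case, \eqref{eq:cut} and~\eqref{eq:coarea} give $c(I)\ge\rho^2d/(24L^2)$.
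\end{proof}

\subsection{Strings and switches}

We make the following random choices independently. Every port $u$ draws two random options $o_1(u)$ and $o_2(u)$. Every vertex receives at most one \emph{mark}: for each of its two ports and each $j\in\{1,2\}$, with probability $\eps$ that port is marked with colour $j$.

Now go through the vertices from highest to lowest. A vertex is \emph{free} if it has no parent or the edge to its parent has not been chosen. Every port $u$ \emph{chooses} $o_1(u)$. If $u$ is a marked port of a free vertex and $o_2(u)\ne o_1(u)$, then $u$ also chooses $o_2(u)$ and is called a \emph{pivot}. The chosen edges of $F$ divide $V(D)$ into \emph{trees}. The highest vertex of a tree is its only free vertex, so each tree has at most one pivot.

In a \emph{configuration}, each pivot selects one of its two options and every other port selects its first option. In the \emph{default} configuration, every port selects its first option. Going downwards, call a port \emph{active} unless it is the lower port of an edge of $F$ selected by an active port. If an active port selects an edge of $F$, we put that edge into a set $M$. If it selects an edge of $H_i$, we \emph{assign} the port to $i$.

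Thus $M\subseteq F$ is a matching of ports, and the assigned ports are exactly those not covered by $M$. As $F$ is a forest, $M$ partitions $V(D)$ into paths, which we call \emph{strings}. Each string lies within a tree and has at most $3L$ vertices. We view a string as an arc on $[r]$, from the index of its end in-port to the index of its end out-port. The \emph{excess} $\beta(i)$ is the sum of the signs of the ports assigned to $i$, that is, the indegree minus the outdegree of $i$. The excesses sum to zero.

A pivot $u$ has two descents, which start with $o_1(u)$ and $o_2(u)$ and follow first options afterwards. Together they form the \emph{switch} of $u$, which has the colour of $u$ and at most $3L$ vertices. Say that they end in $h_1$ and $h_2$. To \emph{toggle} the switch is to select $o_2(u)$ in place of $o_1(u)$. This affects only the ports of the switch.

Consider one of the two descents, with ports $u=u_0,u_1,\dots,u_j$. If $u$ selects it, then $u_0,u_2,\dots$ are active, and it contributes $\sg(u)$ to the excess of its final index for even $j$ and $0$ for odd $j$. Otherwise it contributes $0$ for even $j$ and $-\sg(u)$ for odd $j$. So toggling moves one unit of excess from $h_1$ to $h_2$ if $\sg(u)=1$, and from $h_2$ to $h_1$ if $\sg(u)=-1$. We view the switch as an arc on $[r]$ in that direction.

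\begin{lemma}\label{le:switch}
Wvhp the following hold for every proper $I\subseteq[r]$.
\begin{enumerate}
\item In the default configuration, $|\beta(I)|\le10\eta c(I)$.
\item At least $\eps c(I)/2$ switches of each colour leave $I$.
\item At least $\eps c(I)/2$ trees have a pivot of colour $2$ and, in the default configuration, contain a string that enters or leaves $I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\eta^2c(I)\ge L^{33}$, by Lemma~\ref{le:karger} it suffices to bound the failure probability for a fixed $I$ by $O(\exp(-\Omega(\eta^2c(I))))$.

In the default configuration,
\[
\beta(I)=\sum_u\sg(u)f(u)+\sum_{u\text{ active}}\sg(u)\bigl(\val(o_1(u))-f(u)\bigr).
\]
Indeed, a port assigned to $i$ contributes its sign to the right-hand side if $i\in I$, and $0$ otherwise. The two ports of an edge of $M$ have opposite signs, and their contributions cancel. Expose the first options from highest to lowest. By~\eqref{eq:harm}, the last sum is a martingale to which Lemma~\ref{le:conc} applies with $b=1$ and $\mu=2c(I)$. It is therefore at most $2\eta c(I)$ in absolute value with the required probability. Lemma~\ref{le:descent} now gives (i).

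For a vertex $v$, let $c_v$ be the contribution of its two ports to $c(I)$. Every non-free vertex is the lower end of some drawn option in $F$. The sum of $c_v$ over the lower ends of drawn options in $F$ is a sum of independent variables in $[0,1]$, with mean at most $4c(I)/\theta$. So, with the required probability,
\begin{equation}\label{eq:free}
\sum_{v\text{ free}}c_v\ge\tfrac34c(I).
\end{equation}

Next expose the trees one at a time, in decreasing order of their highest vertices. When we reach a free vertex $v$, nothing has been exposed at $v$ or at its descendants in $F$. This is because an earlier tree containing a descendant of $v$ would contain $v$.

Let $u$ be a port of $v$, and let $\pi_e$ be the probabilities of its options. Descents with different first edges are independent. So the conditional probability that $u$ is a pivot of a given colour with $h_1\in I$ and $h_2\notin I$ is
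\[
\eps\sum_{e\ne e'}\pi_e\pi_{e'}\val(e)(1-\val(e'))=\eps\Bigl[f(u)(1-f(u))-\sum_e\pi_e^2\val(e)(1-\val(e))\Bigr].
\]
By concavity and $\pi_e\le2/\theta$, this lies between $0.9\eps f(u)(1-f(u))$ and $\eps f(u)(1-f(u))$. The same holds with $h_1$ and $h_2$ exchanged. Hence $v$ gives a switch of a given colour leaving $I$ with conditional probability between $0.9\eps c_v$ and $\eps c_v$. Together with~\eqref{eq:free} and Lemma~\ref{le:conc}, this proves (ii).

Similarly, $v$ gives a switch of colour $2$ that enters or leaves $I$ with conditional probability between $1.8\eps c_v$ and $2\eps c_v$. In that event, the contributions of its tree to $\beta(I)$ before and after toggling differ by one. So in at least one of these two states the tree contains a string entering or leaving $I$. Exchanging the two options of the pivot preserves the distribution and exchanges the two states. Thus, with conditional probability at least $0.9\eps c_v$, the event occurs and the default state has such a string. Now (iii) follows in the same way as (ii).
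\end{proof}

By (i), (ii) and Lemma~\ref{le:flow}, we can toggle some switches of colour $1$ to make every excess zero. Fix a rule for doing so. From now on, \emph{strings} are those of the resulting configuration. They form an Eulerian multigraph on $[r]$, meaning one with equal in- and outdegrees. Let $g(I)$ be the number of strings leaving $I$. This is also the number entering $I$, so $g$ is a cut function. Trees with a pivot of colour $2$ are still in their default state, so (iii) gives
\begin{equation}\label{eq:g}
p\,g(I)\ge p\eps c(I)/4\ge L^{47}/4\qquad\text{for all proper }I.
\end{equation}

\subsection{Choosing the paths}

It remains to select strings with exactly $\ell$ vertices, keeping the excesses zero, and to check that the assigned ports form blocks.

\begin{proof}[Proof of Theorem~\ref{th:round}]
Give each vertex $v$ an independent uniform label $\xi_v\in[0,1]$, and give each string the label of its highest vertex. Independently, \emph{reserve} each switch of colour $2$ with probability $\eta^2p$. Let $\Sigma_0$ consist of the strings that share a vertex with a reserved switch, together with the string containing $v_0$. Each string meets at most one switch, and each switch meets at most $3L$ strings.

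For $j\in\{-2,-1,1,2\}$, put $t_j:=\min\{1,(1+j\eta)p\}$. Let $\Sigma_j$ consist of $\Sigma_0$ and all strings with label at most $t_j$. Apply Lemmas~\ref{le:conc} and~\ref{le:karger} with~\eqref{eq:g}, using the cut function $g$ for (a) and (b) and $c$ for (c). Wvhp, for all proper $I$ and all such $j$:
\begin{itemize}
\item[(a)] at most $\eta pg(I)/8$ strings of $\Sigma_0$ leave $I$, and $\Sigma_0$ has at most $\eta pn/8$ vertices;
\item[(b)] $(t_j\pm\eta p/4)g(I)$ strings of $\Sigma_j$ leave $I$, and $\Sigma_j$ has $(t_j\pm\eta p/4)n$ vertices;
\item[(c)] at least $\eta^2p\eps c(I)/4\ge4L$ reserved switches leave $I$.
\end{itemize}
As $|F|\le2\eps n$, at least $n/2$ strings are single vertices. So wvhp at least $3L$ of these lie in $\Sigma_{-2}\setminus\Sigma_0$.

\medskip\noindent\emph{Length and balance.}
By (b), applied to $I$ and its complement, at least as many strings of $\Sigma_{-1}$ leave $I$ as strings of $\Sigma_{-2}$ enter it. Apply Lemma~\ref{le:flow} to the arcs $\Sigma_{-1}\setminus\Sigma_{-2}$ and the excess function of $\Sigma_{-2}$. This gives an Eulerian family $\Sigma'$ with $\Sigma_{-2}\subseteq\Sigma'\subseteq\Sigma_{-1}$. In the same way there is an Eulerian family $\Sigma''$ with $\Sigma_1\subseteq\Sigma''\subseteq\Sigma_2$; if $t_2=1$, we simply take all strings. Then $\Sigma'$ has fewer than $\ell$ vertices and $\Sigma''$ has at least $\ell$.

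Decompose $\Sigma''\setminus\Sigma'$ into cycles on $[r]$. Add its strings to $\Sigma'$, cycle by cycle and in order along each cycle, until there are at least $\ell$ vertices. At this point every $I$ has excess at most $1$ in absolute value. Delete fewer than $3L$ single-vertex strings of $\Sigma_{-2}\setminus\Sigma_0$ to leave exactly $\ell$ vertices. Let $W$ be the resulting vertex set. It contains $v_0$ and all vertices of the reserved switches.

Every $I$ now has excess at most $4L$ in absolute value. By (c) and Lemma~\ref{le:flow}, we can toggle reserved switches to make all excesses on $W$ zero. This partitions $W$ into paths, which are the paths of the theorem. Let $Z_i$ be the set of ports of $W$ now assigned to $i$. It has equally many ports of each sign.

Strings outside $\Sigma_0$ are unaffected by the toggling. So by (a), (b) and~\eqref{eq:g}, at least $(1-3\eta)pg(I)-3L>0$ paths leave each proper $I$. This proves (ii).

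\medskip\noindent\emph{The blocks.}
Fix $i$. Define a matrix $P$ on the out-ports and in-ports of $H_i$ by
\[
P_{ab}:=\frac{x_{ab}}{p\,w_i(a)w_i(b)}\quad\text{for }ab\in H_i,
\]
and $P_{ab}:=0$ otherwise. Its entries are at most $1/(pd\rho^2)\le L^{-62}$. With $\pi_u:=pw_i(u)$, we have $\sum_b\pi_bP_{ab}=\sum_a\pi_aP_{ab}=1$, and the matrix $N$ of Lemma~\ref{le:sample} is the matrix of Lemma~\ref{le:pieces}(ii).

Let $Z_i^0$ consist of the ports $u$ with $o_1(u)\in H_i$ whose vertex has label at most $p$. The ports of $H_i$ belong to distinct vertices. So they lie in $Z_i^0$ independently, with probabilities $(1\pm3\eta)\pi_u$. By Lemmas~\ref{le:conc} and~\ref{le:sample}, wvhp $Z_i^0$ has weight $1\pm O(\eta)$ in every line of $P$, and the submatrix on $Z_i^0$ has gap at least $2L^{-3}-O(\eta)$.

We claim that wvhp $Z_i\mathbin\triangle Z_i^0$ has weight $O(\eps)$ in every line of $P$. Call a port \emph{eligible} if one of its two drawn options lies in $H_i$. Call a vertex \emph{special} if it has a parent or a mark. A port $u$ is eligible with probability at most $3w_i(u)$. By Lemma~\ref{le:forest}(iii) and Lemma~\ref{le:conc}, wvhp in every line the eligible ports weigh $O(1/p)$, and the eligible ports of special vertices weigh $O(\eps/p)$. Condition on options and marks for which this holds.

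A non-special vertex is the highest vertex of its string, and in every configuration its ports are active and select their first options. Hence each port in $Z_i\mathbin\triangle Z_i^0$ is eligible, and its vertex $v$ satisfies one of the following:
\begin{itemize}
\item $v$ is special, and either $v$ or its string has label at most $t_2$;
\item $t_{-2}<\xi_v\le t_2$;
\item the string of $v$ meets a reserved switch;
\item the string of $v$ contains $v_0$ or was deleted.
\end{itemize}
The last case concerns $O(L)$ vertices, of total weight $O(L^{-61})$. For a given $v$, the first three cases have probability $O(p)$, $O(\eta p)$ and $O(\eta^2p)$ respectively. So their total expected weight in a line is $O(\eps)$. This weight is bounded by a sum of independent contributions, one for each label and each switch, each of size $O(L^2\cdot L^{-62})$. The claim follows from Lemma~\ref{le:conc}.

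By the claim, the submatrix of $P$ on $Z_i$ has line sums $1\pm O(\eps)$. It is obtained from the submatrix on $Z_i^0$ by appending rows, appending columns and deleting lines. Each of the two appended matrices has squared norm $O(\eps)$. So the gap is at least $2L^{-3}-O(\eps)\ge L^{-3}$, and the submatrix is a block. All the events used hold simultaneously wvhp, which proves (i).
\end{proof}

\section{Hamiltonicity}\label{sec:Ham}

We now put Theorems~\ref{th:LPsol}, \ref{th:block} and~\ref{th:round} together.

\begin{proof}[Proof of Theorem~\ref{th:frac}]
Given $\ell$ and $v_0$, take the paths and the sets $Z_i$ from Theorem~\ref{th:round}. By Lemma~\ref{le:complete}, each $Z_i$ has a perfect matching consisting of edges of $D$. Any choice of these matchings completes the paths to disjoint cycles on the same $\ell$ vertices. Choose the matchings to minimise the number of cycles.

Suppose that the matching of some $Z_i$ meets more than one cycle. Deleting it breaks these cycles into paths, each starting at an in-port of $Z_i$ and ending at an out-port of $Z_i$. Use these paths to identify the columns of the block on $Z_i$ with its rows. Theorem~\ref{th:block} gives a new perfect matching of $Z_i$ that joins them into one cycle, contradicting minimality.

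So all paths with an end port in $Z_i$ lie on the same cycle. By Theorem~\ref{th:round}(ii), there is only one cycle. It has length $\ell$ and contains $v_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Theorem~\ref{th:LPsol} gives a $d$-flat fractional factor satisfying~\eqref{eq:cut}, with $d\ge\nu n/4$. As $L^{151}/\nu\ge nL^{150}/d$, Theorem~\ref{th:frac} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:NW}]
Put $\gamma:=g/n$. By~\cite[Lemma~6.3]{LP}, which quantifies a lemma of~\cite{KOT}, the degree conditions imply that $\delta^0(D)\ge\gamma n$ and that $D$ is a robust $(\tau^2,\tau)$-outexpander, provided $2\tau+4\tau^2\le\gamma\le1/2$ and $n\ge\gamma^{-2}$. Take $\tau:=\gamma/16$. Then $\tau^2n\ge L^{151}$, and Theorem~\ref{th:main} gives a Hamilton cycle.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:sharp}]
Let $k:=\lceil\nu n\rceil$ and $m:=\lceil n/4\rceil$, and take the vertex set $\{0,1,\dots,n-1\}$. For distinct $i,j\ge1$, include the edge $ij$ if $j\le i+3k$, or $j\le m+1$, or $i\ge n-m-1$. Give $0$ the outneighbours $1,\dots,m$ and the inneighbours $n-m,\dots,n-1$. Then $\delta^0(D)\ge m$.

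Suppose $k+2\le|S|\le n-k-1$. The $k+1$ largest elements of $S$ are at least $|S|-k-1$. So every $j$ with $1\le j\le|S|+k$ has at least $k$ inneighbours in $S$. Hence $D$ is a robust $(\nu,1/100)$-outexpander. A cycle through $0$ must climb from at most $m+1$ to at least $n-m-1$ in steps of at most $3k\le6\nu n$. Its length is therefore at least $1/(13\nu)$.

For $\nu=1/n$, take two complete digraphs of almost equal order that share exactly one vertex. Every $S$ with $2\le|S|\le n-1$ has at least $|S|+1$ outneighbours. The shared vertex is a cut vertex, so there is no Hamilton cycle.
\end{proof}

\section{Concluding remarks and an open problem}\label{sec:conc}

Theorem~\ref{th:main} and Proposition~\ref{pr:sharp} place the least value of $\nu n$ that forces Hamiltonicity between $1$ and $(\log n)^{151}$. We have not closed this gap. Is there an absolute constant $C$ such that Theorem~\ref{th:main} holds with $C$ in place of $(\log n)^{151}$?

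Section~\ref{sec:frac} loses only one logarithm. The rest of the proof samples vertices independently and takes union bounds over all ports and cuts, which requires $\nu n$ to grow with $n$. A positive answer therefore seems to need a different way of rounding the fractional factor. Finally, our argument needs $n$ to be very large, so Theorem~\ref{th:LP} remains the applicable result for smaller $n$.

\end{document}
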